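\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Op}{\mathbb{OP}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cobar}{\mathrm{Cobar}}
\newcommand{\Barc}{\mathrm{Bar}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\lA}{\langle\!\langle}
\newcommand{\rA}{\rangle\!\rangle}

\title{How far back must a recursive construction\\ of a formality quasi-isomorphism go?}
\author{Claude}
\date{Autonomous unpublished manuscript}

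\begin{document}
\maketitle

\begin{abstract}
Let $\cO$ be a formal (possibly colored) dg operad over a commutative ring $k$. We show that a partial formality morphism of order $w$ can be prolonged after changing only its components of weight at least $w/q$, where $q$ is the largest prime power that divides $w$ and is not invertible in $k$ (or $q=1$). This bound is optimal for every $k$ and every $w$. We also show that formality descends along a field extension, for all dg operads, if and only if the extension is separable. Neither result needs a finiteness assumption. In finite type, the recursion converges over every field. In characteristic $p$, however, a computable formality quasi-isomorphism need not exist.
\end{abstract}

\section{Introduction}

Formality of a differential graded (dg) operad $\cO$ means that some zig-zag of quasi-isomorphisms joins $\cO$ to its cohomology $\cH$. Equivalently, a free resolution $R$ of $\cH$ admits a quasi-isomorphism
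\begin{equation}\label{goal}
R\ \stackrel{\sim}{\longrightarrow}\ \cO .
\end{equation}
Proofs of formality are often indirect, or work only over a large field. So one would like to build \eqref{goal} generator by generator over the field of definition. V.~Dolgushev and G.~Schneider \cite{DS} call partial solutions of this problem \emph{sprouts}. They work over $\mathbb Q$, with a cobar resolution and under finite type conditions. Their main theorem \cite[Theorem 2.14]{DS} says that, if $\cO$ becomes formal over some field extension, then every sprout can be prolonged by one step after a correction of its last component. The proof exponentiates derivations, so it is tied to characteristic zero.

In this paper we find the exact form of this theorem for arbitrary coefficients.
\begin{itemize}
\item Over any commutative ring, we determine how many components of a sprout must be corrected (Theorem \ref{thm:main}). In characteristic $p$, the correction at order $w$ goes back to the prime-to-$p$ part of $w$.
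\item Formality over an extension $K$ of the ground field can replace formality over the ground field exactly when $K$ is separable (Theorem \ref{thm:descent}).
\item In finite type, the recursion converges over every field (Theorem \ref{thm:conv}). In characteristic $p$ it cannot in general be replaced by an algorithm which outputs \eqref{goal} (Theorem \ref{thm:noncomp}).
\end{itemize}

In characteristic zero and finite type, descent of formality is due to Sullivan \cite{Su} and Halperin--Stasheff \cite{HS} for commutative algebras, and to Guill\'en Santos, Navarro, Pascual and Roig \cite[Theorem 6.2.1]{GNPR} for operads. The strongest results known to us are those of C.~Emprin, who builds on Kaledin \cite{Ka} and Lunts \cite{Lu}. Under finite presentation hypotheses, she proves faithfully flat descent of gauge formality over $\mathbb Q$-algebras, and of gauge $n$-formality when $n!$ is invertible \cite[Theorem 4.1]{E1}. She also shows that faithfully flat descent can fail in positive characteristic \cite[Proposition 3.21]{E2}. Over a field of characteristic $p$, these descent results stop at order $p-1$. Theorem \ref{thm:descent} gives descent in all orders for every separable extension, such as $\overline{\mathbb F}_p/\mathbb F_p$, and a counterexample for every other extension.

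Section \ref{sec:rec} states the theorems and reduces their positive parts to two lemmas, which are proved in Sections \ref{sec:rays} and \ref{sec:torsor}. Appendix \ref{app:models} treats filtered models, and Appendix \ref{app:ex} contains the counterexamples.

Several of our tools are borrowed. Filtered models come from \cite{HS}. The factorization in Section \ref{sec:rays} is a form of the Ditters--Shay isobaric decomposition \cite[Section 3]{Ha}, and one special case of Lemma \ref{lem:rays} amounts to Kaledin's argument. The role of powers of $p$ parallels Tirado Hern\'andez's theorem on leaps of Hasse--Schmidt derivations \cite{TH}. Section \ref{sec:torsor} combines Borel's theorem on Hopf algebras \cite{Bo} with infinite type versions of ideas from \cite[Proposition 2.1.10, Lemma C.4.1]{CGP}. The encoding of machines by relations is Post's \cite{Po}.

\subsection{Preliminaries}

The ground ring $k$ is commutative and nonzero, and $\otimes=\otimes_k$. Operads are symmetric and colored, and all arities are allowed. Differentials have degree $1$. A \emph{collection} is a family of graded modules over the group rings of the relevant products of symmetric groups. It is free (projective) if all its graded components are. We write $\Op(V)$ for the free operad on $V$, and $\Hom(V,V')$ for the degree $0$ maps of collections.

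A dg associative algebra is a one-colored operad concentrated in arity $1$. The two notions of formality for it agree, as one sees by taking the arity $1$ part of a zig-zag.

For a dg operad $(\cO,\pa)$ with cohomology $\cH$, the map $\pi$ sends a cocycle to its class.

\section{The recursion over an arbitrary ring}\label{sec:rec}

\subsection{Sprouts}

A \emph{resolution} of $\cH$ is a dg operad $R=(\Op(V),d)$ with a quasi-isomorphism $\rho:R\to\cH$, subject to the following conditions. The collection $V=\bigoplus_{i\ge0}V_i$ is projective. If $V_i$ is given \emph{weight} $i$, and weights add under composition, then $d$ lowers the weight by $1$ and $\rho$ vanishes in positive weights. Thus, with $R_i$ the part of weight $i$, the sequence
\begin{equation}\label{exact}
\cdots\to R_2\to R_1\to R_0\stackrel{\rho}{\to}\cH\to0
\end{equation}
is exact. Every $\cH$ has a resolution: map a free collection $V_0$ onto $\cH$, and successively choose free collections $V_{i+1}$ to make \eqref{exact} exact at $R_i$. We fix a resolution and put
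$$R_{\le i}=\bigoplus_{j\le i}R_j\ \subset\ R^{[i]}=\Op(V_{\le i}).$$

\begin{defi}
Let $1\le w\le\infty$. A \emph{sprout of order $w$} is a morphism of dg operads $\al:R^{[w]}\to\cO$ with $\pi\al=\rho$ on $V_0$. Its \emph{component of weight $i$} is $\al_i=\al|_{V_i}$.
\end{defi}

A sprout of order $\infty$ is a quasi-isomorphism, by \eqref{exact}.

\begin{example}
A cobar resolution satisfying Conditions C1 and C3 of \cite{DS} is a resolution, with $V_i=\mathbf s\,\mathcal G^{i+1}P$. The $n$-th MC-sprouts in \cite[Theorem 2.14]{DS} are our sprouts of order $n-1$.
\end{example}

\subsection{The main theorems}

For an integer $w\ge1$, let $q(w)$ be the largest prime power that divides $w$ and is not invertible in $k$. Let $q(w)=1$ if there is none. Put
$$b(w)=w/q(w).$$
So $b(w)=w$ over a $\mathbb Q$-algebra, and $b(w)$ is the prime-to-$p$ part of $w$ in characteristic $p$. Over $\mathbb Z$ we have, for instance, $b(12)=3$ and $b(30)=6$.

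\begin{thm}\label{thm:main}
Suppose that $\cO$ has a sprout of order $w+1$, as is the case if $\cO$ is formal. Then for every sprout $\al$ of order $w$ there is a sprout $\tilde\al$ of order $w+1$ with
$$\tilde\al_i=\al_i\qquad\text{for all } i<b(w).$$
The bound is optimal: for every $k$ and every $w$, there are a formal dg algebra, a resolution and a sprout $\al$ for which one cannot also have $\tilde\al_{b(w)}=\al_{b(w)}$.
\end{thm}

\begin{remark}\label{rem:linear}
If $w$ is invertible in $k$, the only unknowns are $\tilde\al_w$ and $\tilde\al_{w+1}$. They are subject to $\pa\tilde\al(v)=\tilde\al(dv)$ for $v\in V_w\oplus V_{w+1}$. This system is linear, since a monomial of weight $w$ has at most one factor from $V_w$. For other $w$ we make no claim of linearity.
\end{remark}

\begin{thm}\label{thm:descent}
For a field extension $K/k$, the following are equivalent:
\begin{enumerate}
\item[(i)] $K/k$ is separable (not necessarily algebraic);
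\item[(ii)] every dg operad $\cO$ over $k$ with $\cO\otimes K$ formal is formal;
\item[(iii)] the same holds for dg associative algebras.
\end{enumerate}
If $K/k$ is separable and $\cO\otimes K$ has a sprout of order $w$, then so does $\cO$.
\end{thm}

In characteristic zero, these theorems give the results of \cite{DS} for all resolutions and without the finiteness condition C2.

\begin{cor}\label{cor:zero}
Let $k$ be a field of characteristic zero, and let $\cO\otimes K$ be formal for some extension $K$. Then every sprout of order $w$ agrees in weights $<w$ with a quasi-isomorphism \eqref{goal}, obtained by solving the linear systems of Remark \ref{rem:linear} one after another. \qed
\end{cor}

In characteristic $p$ we have $b(p^j)=1$, so convergence needs a separate argument. Consider the following \emph{cautious recursion}. Start with any sprout $\al^{(1)}$ of order $1$. Given $\al^{(w)}$, choose a sprout $\al^{(w+1)}$ of order $w+1$ which agrees with $\al^{(w)}$ in weights $<m$, with $m\le w+1$ as large as possible. If $\cO$ has no sprout of order $w+1$, stop.

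\begin{thm}\label{thm:conv}
Let $k$ be a field, and let $\Hom(V_i,\cH)$ be finite dimensional for all $i$. The cautious recursion stops if and only if $\cO$ is not formal. If it does not stop, each component is changed finitely many times, and the limit is a quasi-isomorphism \eqref{goal}. In characteristic $p$, the lowest component changed at step $w$, if there is one, has weight $w/p^j$ for some $j\ge0$.
\end{thm}

Call a dg operad \emph{computable} if it has a numbered basis in which all structure maps are given by algorithms. Suppose that $\cO$ and $R$ are computable over $\mathbb Q$, that all $V_i$ are finite dimensional, and that $\cO$ is formal. Then Corollary \ref{cor:zero} yields an algorithm listing the values of \eqref{goal} on generators, because each step can be done by exhaustive search. This fails in every positive characteristic.

\begin{thm}\label{thm:noncomp}
For every prime $p$ there is a computable formal dg algebra $\cO$ over $\mathbb F_p$, with finite dimensional cohomology $\cH$, such that no quasi-isomorphism $\Cobar(\Barc(\cH))\to\cO$ is computable.
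\end{thm}

Here all $V_i$ are finite dimensional, so Theorem \ref{thm:conv} applies, but one cannot tell when a component has reached its final value. The graded components of $\cO$ itself are infinite dimensional in our example.

\subsection{Models and two lemmas}

A \emph{model} of $\cO$ is a pair $(D,\varphi)$. Here
$$D=d+D_1+D_2+\cdots$$
is a differential on the graded operad $R$, with $D_j$ lowering the weight by $j+1$, and $\varphi:(R,D)\to\cO$ is a morphism of dg operads with $\pi\varphi=\rho$ on $V_0$. We say that $D$ has \emph{depth $\ge w$} if $D_j=0$ for $j<w$. In that case $D=d$ on $R^{[w]}$, so $\varphi$ restricts to a sprout of order $w$.

For a commutative $k$-algebra $B$ and $m\ge1$, let $U_m(B)$ be the group of $B$-linear automorphisms of the graded operad $R\otimes B$ of the form
$$g=1+g_m+g_{m+1}+\cdots,$$
where $g_j$ lowers the weight by $j$. Such a $g$ may be prescribed freely on generators, and it is the identity on $V_{<m}$. Put $U=U_1$ and
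$$G_w(B)=\{g\in U(B)\mid g_jd=dg_j\text{ for }j<w\},\qquad \delta_w(g)=g_wd-dg_w .$$
Then $G_w(B)$ is a group, and for $w<\infty$ the map $\delta_w$ is a homomorphism from it to an additive group. For $\lambda\in B$, the rule $\lambda\cdot g=1+\sum_j\lambda^jg_j$ preserves $U_m(B)$ and $G_w(B)$. We omit $B$ when $B=k$.

If $(D,\varphi)$ is a model and $g\in U$, then $(g^{-1}Dg,\varphi g)$ is a model. Comparing the components of $Dg$ and $gd$, we see that for $D$ of depth $\ge w$
\begin{equation}\label{depth}
\begin{aligned}
g^{-1}Dg\text{ has depth}\ge w&\iff g\in G_w,\\
g^{-1}Dg\text{ has depth}\ge w+1&\iff g\in G_w\text{ and }\delta_w(g)=D_w .
\end{aligned}
\end{equation}
The next proposition is proved in Appendix \ref{app:models}.

\begin{prop}\label{prop:models}
\begin{enumerate}
\item[(a)] Sprouts of order $1$ exist. Every sprout of order $w$ extends to a model of depth $\ge w$.
\item[(b)] For any two models $(D,\varphi)$ and $(D',\varphi')$ there is $g\in U$ with $D'=g^{-1}Dg$.
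\item[(c)] Suppose that both models have depth $\ge m$ and that $\varphi=\varphi'$ on $V_{<m}$. Let $c\in\Hom(V_m,R_0)$ lift $\pi(\varphi'-\varphi)|_{V_m}$. Then $g$ can be chosen in $U_m$, with $g(v)=v+c(v)$ for $v\in V_m$.
\item[(d)] $\cO$ is formal if and only if it has a sprout of order $\infty$.
\end{enumerate}
\end{prop}

The first lemma replaces the exponential map. A binomial coefficient whose lower entry is not an integer is understood to be $0$.

\begin{lem}\label{lem:rays}
Let $1\le m\le w<\infty$ and $g\in G_w\cap U_m$. Let $\mu\in(0,1)$ be a rational number with denominator $\ell$ in lowest terms. Then there is $\gamma\in G_w\cap U_m\cap U_{\min(\ell,w+1)}$ with
$$\delta_w(\gamma)=\binom{w}{\mu w}\delta_w(g),\qquad \gamma_m=\binom{m}{\mu m}g_m .$$
\end{lem}

\begin{lem}\label{lem:torsor}
Let $k$ be a field, $(D,\varphi)$ a model, and $1\le w\le\infty$.
\begin{enumerate}
\item[(a)] Let $K/k$ be separable. If $x^{-1}Dx$ has depth $\ge w$ for some $x\in U(K)$, then the same is true for some $x\in U(k)$.
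\item[(b)] For each $m\ge1$, the set $\{g_m\mid g\in G_w\cap U_m\}$ is a $k$-vector space.
\end{enumerate}
\end{lem}

\subsection{The positive statements follow from the lemmas}

We will use the congruence $\binom{\ell p^a}{p^a}\equiv\ell\pmod p$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $b=b(w)$. Extend $\al$ to a model $(D,\varphi)$ of depth $\ge w$. By hypothesis there is also a model of depth $\ge w+1$. So Proposition \ref{prop:models}(b) and \eqref{depth} give $g\in G_w$ with $\delta_w(g)=D_w$.

It is enough to show that $D_w$ lies in the additive group $J=\delta_w(G_w\cap U_b)$. Indeed, suppose $D_w=\delta_w(g')$ with $g'\in G_w\cap U_b$. By \eqref{depth}, $\varphi g'$ restricts to a sprout of order $w+1$, and it agrees with $\al$ on $V_{<b}$.

If $b=1$, there is nothing to prove. Let $b>1$, and consider the ideal
$$\mathfrak a=\{n\in\mathbb Z\mid nD_w\in J\}.$$
Write $w=w'w''$, where $w'$ is invertible in $k$ and no prime factor of $w''$ is.

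Lemma \ref{lem:rays} with $\mu=1/w$ shows that $wD_w\in\delta_w(U_w)$. The set $\delta_w(U_w)\subset J$ is a $k$-module, because the weight $w$ component of an element of $U_w$ is an arbitrary degree $0$ derivation lowering the weight by $w$. Hence $w''\in\mathfrak a$.

Now let $p$ divide $w''$, and write $w=\ell p^a$ with $p\nmid\ell$. Then $\ell\ge b>1$. Lemma \ref{lem:rays} with $\mu=1/\ell$ shows that $\mathfrak a$ contains $\binom{w}{p^a}$, which is prime to $p$. Therefore $\mathfrak a=\mathbb Z$.

Optimality is proved in Section \ref{sec:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Let $K/k$ be separable, and let $\cO\otimes K$ have a sprout of order $w\le\infty$. A model $(D,\varphi)$ of $\cO$ gives a model of $\cO\otimes K$. By Proposition \ref{prop:models}(a),(b) over $K$, there is $x\in U(K)$ such that $x^{-1}Dx$ has depth $\ge w$. By Lemma \ref{lem:torsor}(a) we may take $x\in U(k)$, and then $\varphi x$ restricts to a sprout of order $w$. The case $w=\infty$ gives (i)$\Rightarrow$(ii).

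The implication (ii)$\Rightarrow$(iii) is clear, and (iii)$\Rightarrow$(i) is proved in Section \ref{sec:insep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
If the recursion stops, $\cO$ is not formal. Suppose it does not stop. By Theorem \ref{thm:main}, the component of weight $0$ never changes. Assume that the components of weight $<m$ are constant from step $w_0\ge m$ on.

For $w\ge w_0$, let $S_w$ be the nonempty set of sprouts of order $w$ having these components. For $\beta\in S_w$ the map $\beta_m-\al^{(w_0)}_m$ takes values in cocycles. Let $[\beta]\in\Hom(V_m,\cH)$ be its class. The sets $Z_w=\{[\beta]\mid\beta\in S_w\}$ decrease with $w$.

Fix $\beta\in S_w$ and extend it to a model $(D,\varphi)$ of depth $\ge w$. Then
$$Z_w=[\beta]+\{\rho g_m|_{V_m}\mid g\in G_w\cap U_m\}.$$
The inclusion $\subset$ follows from Proposition \ref{prop:models}(c) and \eqref{depth}. The opposite inclusion is obtained by restricting $\varphi g$. By Lemma \ref{lem:torsor}(b), $Z_w$ is an affine subspace. Hence $Z_{w+1}=Z_w$ for all large $w$.

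For such $w$, choose $\beta\in S_{w+1}$ with $[\beta]=[\al^{(w)}]$. Extend $\beta$ to a model $(D,\varphi)$ of depth $\ge w+1$, and extend $\al^{(w)}$ to a model $(D',\varphi')$ of depth $\ge w$. Proposition \ref{prop:models}(c) with $c=0$ gives $g$ which is the identity on $V_{\le m}$ and satisfies $D'=g^{-1}Dg$. The model $(D,\varphi'g^{-1})$ restricts to a sprout of order $w+1$ that agrees with $\al^{(w)}$ on $V_{\le m}$. So the recursion no longer changes the component of weight $m$. By induction all components stabilize, and the limit is a sprout of order $\infty$.

Finally, let $k$ have characteristic $p$, and let $m\le w$ be the lowest weight changed at step $w$. Extend $\al^{(w)}$ to a model $(D,\varphi)$ of depth $\ge w$. Proposition \ref{prop:models}(c) and \eqref{depth} give $g\in G_w\cap U_m$ with $\delta_w(g)=D_w$. No $g'\in G_w\cap U_{m+1}$ has this property, since $\varphi g'$ would contradict the maximality of $m$.

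Let $\ell$ and $\ell'$ be the prime-to-$p$ parts of $m$ and $w$. If $\ell\nmid w$, apply Lemma \ref{lem:rays} with $\mu=1/\ell$. Then $\delta_w(\gamma)=0$ and $\gamma_m=\ell g_m$, so a suitable $g\gamma^n$ is such a $g'$. If $\ell'\nmid m$, take $\mu=1/\ell'$. Then $\gamma_m=0$ and $\delta_w(\gamma)=\ell'D_w$, so a suitable $\gamma^n$ is such a $g'$. Hence $\ell=\ell'$, and $w/m$ is a power of $p$.
\end{proof}

\section{The proof of Lemma \ref{lem:rays}}\label{sec:rays}

Call $c\in G_w(k[s,t])$ \emph{homogeneous} if
$$c_n=\sum_{i+j=n}c_{ij}\,s^it^j\qquad\text{for all }n,$$
where the $c_{ij}$ are $k$-linear operators on $R$. The homogeneous elements of $G_w(k[s,t])\cap U_m(k[s,t])$ form a group $\Gamma$. It contains
$$h=\big((s+t)\cdot g\big)\,(s\cdot g)^{-1}\,(t\cdot g)^{-1}.$$
Both $c\mapsto c_m$ and $\delta_w$ are additive on $\Gamma$, so
\begin{equation}\label{h}
h_m=\big((s+t)^m-s^m-t^m\big)g_m,\qquad
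\delta_w(h)=\big((s+t)^w-s^w-t^w\big)\delta_w(g).
\end{equation}

Let $T=\{(i,j)\in\mathbb Z_{\ge0}^2\mid1\le i+j\le w\}$, and call $i/(i+j)$ the \emph{slope} of $(i,j)$. We factor $h$ according to slopes.

Suppose that $c\in\Gamma$ has $c_{ij}=0$ for all $(i,j)\in T$ of slope $<\nu$. Consider the operator
\begin{equation}\label{slice}
1+\sum_{(i,j)\in T\text{ of slope }\nu}c_{ij}\,s^it^j .
\end{equation}
Since $c$ is a morphism of operads, we have
$$c_{ij}(x\circ_ey)=\sum c_{i'j'}(x)\circ_ec_{i''j''}(y),\qquad (i',j')+(i'',j'')=(i,j),$$
with $c_{00}=1$. A sum of two vectors of slope $\ge\nu$ has slope $\ge\nu$, and its slope equals $\nu$ only if both slopes do. So the components of \eqref{slice} of weight $\le w$ obey the same rule.

Let $\gamma^\nu$ be the automorphism given by \eqref{slice} on generators. By induction on the size of monomials, its components of weight $\le w$ are those of \eqref{slice} on all of $R$. Those of weight $<w$ commute with $d$, so $\gamma^\nu\in\Gamma$. By the same remark on slopes, $(\gamma^\nu)^{-1}c$ has zero coefficients at all points of $T$ of slope $\le\nu$.

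Apply this repeatedly, starting from $c=h$ and running through the slopes $\nu_1<\dots<\nu_r$ of the points of $T$. We obtain
$$h=\gamma^{\nu_1}\cdots\gamma^{\nu_r}\,h',\qquad h'\in U_{w+1}(k[s,t]).$$
Therefore $h_m=\sum_\nu\gamma^\nu_m$ and $\delta_w(h)=\sum_\nu\delta_w(\gamma^\nu)$. In each sum, the term indexed by $\nu$ involves only a monomial of slope $\nu$.

Let $\gamma$ be $\gamma^\mu$ evaluated at $s=t=1$, or $\gamma=1$ if $\mu$ is not among the $\nu_i$. Comparison with \eqref{h} gives both formulas of the lemma. If $(i,j)$ has slope $\mu$, then $\ell$ divides $i+j$. So $\gamma_n=0$ for $0<n<\min(\ell,w+1)$. \qed

\section{The proof of Lemma \ref{lem:torsor}}\label{sec:torsor}

We treat both parts together. In (a), we are given $x\in U(K)$ and we put $m=1$. In (b), we put $K=k$ and take any $x\in G_w\cap U_m$.

\subsection{Reduction to affine schemes}

Choose a basis $(e_i)$ of $R$ which is homogeneous for colors, arity, degree and weight. Let $i\prec j$ be the transitive closure of the relation ``$e_i$ occurs in $x(e_j)-e_j$''. Weights strictly decrease along this relation, so each $j$ has finitely many predecessors. Hence the unitriangular matrices supported on $\prec$ form an affine group scheme $\mathbb T$, and $x\in\mathbb T(K)$.

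The coordinate ring $k[z_{ij}\mid i\prec j]$ of $\mathbb T$ is a connected graded Hopf algebra, where $\deg z_{ij}$ is the weight of $e_j$ minus that of $e_i$. This grading corresponds to the action $g\mapsto\lambda\cdot g$. The functors
\begin{align*}
G(B)&=\mathbb T(B)\cap G_w(B)\cap U_m(B),\\
X(B)&=\{g\in\mathbb T(B)\cap U(B)\mid g^{-1}Dg\text{ has depth}\ge w\}
\end{align*}
are defined by polynomial equations in the $z_{ij}$, so they are closed subschemes of $\mathbb T$. In case (a), \eqref{depth} over $B$ gives $X(B)=gG(B)$ for every $g\in X(B)$.

A $k$-algebra $B$ is \emph{geometrically reduced} if $B\otimes\bar k$ is reduced. This class contains the separable field extensions. It is closed under subalgebras, products, tensor products and adjoining variables. So every commutative algebra has a largest geometrically reduced quotient. Let $A$ and $M$ be these quotients of $k[G]$ and $k[X]$. The schemes $G^\circ=\operatorname{Spec}A$ and $X^\circ=\operatorname{Spec}M$ have the same points as $G$ and $X$ in every geometrically reduced algebra.

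Applying this to $A$, $A\otimes A$ and $A[\lambda]$, we see that $G^\circ$ is a subgroup scheme stable under $g\mapsto\lambda\cdot g$. So $A$ is a connected graded Hopf algebra. In case (a), applying it to $M\otimes A$ and $M\otimes M$, we see that $G^\circ$ acts on $X^\circ$ and that $X^\circ\times G^\circ\to X^\circ\times X^\circ$ is an isomorphism. Moreover $x\in X^\circ(K)$.

\begin{claim}\label{cl:poly}
$A$ is a polynomial algebra on homogeneous generators.
\end{claim}

\begin{proof}
Choose homogeneous elements $a_\nu$ giving a basis of $A_+/A_+^2$. They generate $A$, by induction on the degree. Any finitely many of them lie in a finitely generated graded Hopf subalgebra $A'$, and they are linearly independent in $A'_+/(A'_+)^2$. A geometrically reduced group scheme of finite type over a field is smooth. So the associated graded ring of $A'$ with respect to $A'_+$ is the symmetric algebra on $A'_+/(A'_+)^2$. Therefore the chosen elements are algebraically independent.
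\end{proof}

\subsection{End of the proof}

(a) Let $\Delta:M\to M\otimes A$ be the coaction, and put $F_nM=\Delta^{-1}(M\otimes A_{\le n})$. This is an exhaustive multiplicative filtration. For $f\in F_nM$, let $\sigma_n(f)\in M\otimes A_n$ be the top component of $\Delta f$. These constructions commute with extension of scalars.

Over $K$, the point $x$ identifies $M$ with $A$, and $\Delta$ with the coproduct. Then $F_nM$ becomes $A_{\le n}$, and $\sigma_n(a)=1\otimes a_n$. It follows that, already over $k$, the maps $\sigma_n$ take values in $1\otimes A_n$ and define an algebra isomorphism $\operatorname{gr}M\cong A$.

Lift the generators from Claim \ref{cl:poly} to $M$. The resulting map from a polynomial algebra to $M$ is an isomorphism, because its associated graded map is. So $M$ admits a homomorphism to $k$, that is, $X(k)\ne\emptyset$.

(b) The set in question is an additive group, so we need only realize $\lambda x_m$ for $\lambda\in k$. The $z_{ij}$ of degree $<m$ vanish on $G$. So $A$ has no generators of degree $<m$, and $A_m$ is spanned by the polynomial generators of degree $m$. Multiply the values of all generators at $x\in G^\circ(k)$ by $\lambda$. This defines a point $g\in G^\circ(k)$ with $g_m=\lambda x_m$. \qed

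\appendix

\section{Filtered models}\label{app:models}

We prove Proposition \ref{prop:models}. All choices below are solutions of equivariant linear equations whose right hand sides depend linearly on a generator $v\in V_i$. Since $V_i$ is projective, they can be made so as to give maps of collections.

\begin{claim}\label{cl:strict}
Let $(D,\varphi)$ be as in the definition of a model, but given only on $R^{[i]}$, where $1\le i\le\infty$. Let $z\in R_{\le j}$, $j<i$, be a $D$-cocycle. Then $z=Dy+z_0$ with $y\in R_{\le j+1}$ and $z_0\in R_0$. If $\varphi(z)$ is exact, one can take $z_0=0$.
\end{claim}

\begin{proof}
The top weight component of $z$ is a $d$-cocycle. If its weight is positive, it equals $dy$ by \eqref{exact}, and $z-Dy$ has smaller weight. Repeating this, we reach $z_0\in R_0$. If $\varphi(z)$ is exact, then $\rho(z_0)=\pi\varphi(z_0)=0$, so $z_0\in dR_1=DR_1$.
\end{proof}

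In particular, in every model $\varphi$ is a quasi-isomorphism.

\medskip\noindent\emph{Proof of} (a). Lift $\rho|_{V_0}$ to cocycles. For $v\in V_1$ the image of $dv$ has class $\rho(dv)=0$, so it has a primitive. This gives a sprout of order $1$.

Given a sprout of order $w$, put $D=d$ on $R^{[w]}$. Suppose that $(D,\varphi)$ is defined on $R^{[i]}$, $i\ge w$, and that $D-d$ lowers the weight by at least $w+1$. Let $v\in V_{i+1}$. The cocycle $D(dv)=(D-d)(dv)$ lies in $R_{\le i-w-1}$, and its image in $\cO$ is exact. By Claim \ref{cl:strict}, $D(dv)=Dy$ with $y\in R_{\le i-w}$. After adding an element of $R_0$ to $y$, we may assume that the cocycle $\varphi(dv-y)$ is exact. Put $Dv=dv-y$, and let $\varphi(v)$ be a primitive of $\varphi(Dv)$. \qed

\medskip\noindent\emph{Proof of} (b) \emph{and} (c). In case (b) put $m=1$. Choose a free collection $N$ with a surjection onto $\cO$, and let $N'$ be a shifted copy of $N$. Let $R'=\Op(V\oplus N\oplus N')$. Its differential, still called $D$, extends the given one and maps $N$ isomorphically onto $N'$. The surjection extends $\varphi$ to a dg morphism $\varphi:R'\to\cO$. As a complex, $R'=R\oplus I$, where $I$ is the ideal generated by $N\oplus N'$. Every coboundary of $\cO$ is the image of a cocycle of $I$.

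The complex $I$ is acyclic. Indeed, filtering by weight (with $N$ and $N'$ in weight $0$), we may replace $D|_V$ by $0$. If $V$ is free, $I$ is then a sum, over planar trees with labelled leaves, of tensor products each having a contractible factor. A projective $V$ is a retract of a free one.

We construct a dg morphism $\psi:(R,D')\to R'$ with $\varphi\psi=\varphi'$ and
$$\psi(v)\in v+R_{\le i-m}+I\qquad\text{for }v\in V_i.$$
Its composite with $R'\to R'/I=R$ is the required $g$.

In case (b), put $\psi(v)=v+e(v)$ on $V_0$. In case (c), put $\psi(v)=v$ on $V_{<m}$ and $\psi(v)=v+c(v)+e(v)$ on $V_m$. In both cases $e(v)$ is a cocycle of $I$, chosen so that $\varphi\psi(v)=\varphi'(v)$. This is possible since the discrepancy is a coboundary.

For the inductive step, let $v\in V_i$ be a later generator, so that $i\ge m$. The element $z=\psi(D'v)-Dv$ is a cocycle, and $\varphi(z)=\pa(\varphi'(v)-\varphi(v))$. Its component in $R$ lies in $R_{\le i-m-1}$, by induction and because $D$ and $D'$ have depth $\ge m$. By Claim \ref{cl:strict} and the acyclicity of $I$, we have $z=Dy$ with $y\in R_{\le i-m}+I$. The element $\varphi'(v)-\varphi(v+y)$ is a cocycle. We make it vanish by adding to $y$ an element of $R_0$ and a cocycle of $I$. Put $\psi(v)=v+y$. \qed

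\medskip\noindent\emph{Proof of} (d). A sprout of order $\infty$, together with $\rho$, is a zig-zag. Conversely, use a given zig-zag to identify the cohomology of each of its terms with $\cH$. Composition with an arrow of the zig-zag turns a model into a model with the same $D$. By (b), the $U$-orbit of $D$ is thus the same for all terms. The last term, $\cH$, has a model with $D=d$, namely $\rho$ followed by an automorphism. So $\cO$ has one too. \qed

\section{Counterexamples}\label{app:ex}

\subsection{A family of resolutions}

Let $L=k\oplus L_+$ be a commutative algebra in cohomological degree $0$. We assume that it is connected for an auxiliary grading, with free pieces of finite rank. We also assume that $k$ is a field or that $L$ comes from such an algebra over $\mathbb Z$. Let $\Lambda=k[\varepsilon]/(\varepsilon^2)$ with $|\varepsilon|=1$, and put
$$\cH=L\otimes\Lambda,\qquad R=\Cobar\big(\Barc(L)\otimes\Barc(\Lambda)\big).$$
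The universal twisting morphisms of $L$ and $\Lambda$ define $\rho:R\to\cH$.

For connected weight graded (co)algebras over a field, a twisting morphism induces a quasi-isomorphism from the cobar construction if and only if its twisted tensor product is acyclic \cite[Section 2.3]{LV}. Here that product is the tensor product of two acyclic bar complexes, so $\rho$ is a quasi-isomorphism. Over $\mathbb Z$, the cone of $\rho$ is free of finite rank in each auxiliary degree and acyclic over every field. So it is contractible, and remains so over any $k$.

Thus $R$ is a resolution. The generator given by a bar word of length $j$ in $L_+$ and one of length $n$ in $\varepsilon$ has weight $j+n-1$.

The dual of $\Barc(\Lambda)$ is $k[[t]]$, with $|t|=0$. Hence a dg morphism $R\to\cO$ consists of
\begin{itemize}
\item an element $E\in t\,\cO^1[[t]]$ with $\pa E+E^2=0$;
\item an $A_\infty$-morphism $(F_j)_{j\ge1}$ from $L_+$ to $(\cO[[t]],\pa+[E,\cdot])$, where $F_j$ has degree $1-j$.
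\end{itemize}
The coefficient of $t^n$ in the equation with $j$ inputs belongs to generators of weight $j+n-1$. The morphism $\rho$ has $E=t\varepsilon$, $F_1=\mathrm{id}$, and $F_j=0$ for $j>1$.

\subsection{The bound in Theorem \ref{thm:main} is optimal}\label{sec:sharp}

Take $\cO=\cH$. Then $E^2=0$ and $[E,\cdot]=0$ automatically, and $F_j=0$ for $j>1$ by degree. So a sprout of order $w$ consists of the coefficients of $E$ up to $t^{w+1}$, starting with $t\varepsilon$, and a unital linear map
$$\Phi=\mathrm{id}+t\Phi_1+\dots+t^w\Phi_w:L\to L[t]$$
which is multiplicative modulo $t^w$. The map $\Phi_n$ is part of the component of weight $n$. We take $E=t\varepsilon$.

If $q(w)=1$, let $L=k[x]/(x^3)$, $\Phi(x)=x$ and $\Phi(x^2)=x^2+t^w$. This is a sprout of order $w$. It is not multiplicative modulo $t^{w+1}$, so the components of weight $\le w$ cannot all be kept.

Now let $q=q(w)=p^a>1$ and $b=w/q$. Let $L=k[x,y]/(x^q-py)$, with $x$ and $y$ of auxiliary degrees $1$ and $q$. The substitution
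$$x\mapsto x+t^b,\qquad y\mapsto y+\sum_{0<i<q}\frac1p\binom qi x^{q-i}t^{bi}$$
sends $x^q-py$ to $x^q-py+t^w$. So it defines a homomorphism $L\to L[t]/(t^w)$, and hence a sprout of order $w$ with $\Phi_w=0$.

A sprout of order $w+1$ with the same components of weight $\le b$ would give a homomorphism $\Phi':L\to L[t]/(t^{w+1})$ with $\Phi'(x)\equiv x+t^b$ modulo $t^{b+1}$. Modulo $p$, we would have
$$0=\Phi'(x)^q=x^q+t^w=t^w\quad\text{in }(L/pL)[t]/(t^{w+1}).$$
This is false, since $p$ is not invertible. \qed

If $p=0$ in $k$, the same argument works with $L=k[x]/(x^q)$. So over a field the bound is optimal even for finite dimensional algebras.

\subsection{Inseparable extensions}\label{sec:insep}

Let $K/k$ be inseparable, of characteristic $p$. By MacLane's criterion, $K^p$ and $k$ are not linearly disjoint over $k^p$. So there are $a_0,\dots,a_r\in k$, linearly independent over $k^p$, and $c_1,\dots,c_r\in K$ with $a_0=\sum_{i\ge1}a_ic_i^p$. Put
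$$S=k[\eta,x_1,\dots,x_r]\Big/\Big(\sum_{i\ge1}a_ix_i^p-a_0\eta^p\Big),\qquad L=S/\eta S.$$
The element $\eta$ is not a zero divisor in $S$.

Let $\cO$ be the dg algebra of $S$-linear endomorphisms of the two-term complex $S\stackrel{\eta}{\to}S$. Then $\cO^1=S\varepsilon$, where $\varepsilon$ is the identity map from the first term to the second. We have $\pa=[\eta\varepsilon,\cdot]$, and the cohomology is $L\otimes\Lambda$.

Over $K$, the rule $x_i\mapsto x_i-c_i\eta$ is an algebra section of $S\otimes K\to L\otimes K$. Together with $\varepsilon\mapsto\varepsilon$, it gives a quasi-isomorphism $\cH\otimes K\to\cO\otimes K$. So $\cO\otimes K$ is formal.

Suppose that $\cO$ is formal, and take a sprout of order $\infty$. Then $E=tu\varepsilon$ with $u\in S[[t]]$ and $u\equiv1$ modulo $(t,\eta)$. The twisted differential is $[(\eta+tu)\varepsilon,\cdot]$. Its cohomology in degree $0$ is the commutative ring
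$$Q=S[[t]]/(\eta+tu).$$
We have $Q/tQ=L$, and $t$ is not a zero divisor in $Q$ because $\eta$ is not one in $S$.

The map $F_1$ induces an algebra homomorphism $L\to Q$ lifting the identity of $L$. Write the image of $x_i$ as $x_i+ty_i$. Since $\eta=-tu$ in $Q$,
$$0=\sum_{i\ge1}a_i(x_i+ty_i)^p=t^p\Big(\sum_{i\ge1}a_iy_i^p-a_0u^p\Big).$$
Cancel $t^p$ and apply the augmentation $Q\to L\to k$. This expresses $a_0$ as a $k^p$-linear combination of $a_1,\dots,a_r$, a contradiction. So $\cO$ is not formal. \qed

\subsection{The proof of Theorem \ref{thm:noncomp}}

Let $k=\mathbb F_p$. Fix a universal Turing machine, and number its programs effectively by the positive integers $e$ prime to $p$. Let $\out(e)\in\{0,1\}$ be the parity of the output of program $e$ on input $e$, if this computation halts. By the diagonal argument, no total computable function extends $\out$. Put
$$T_1=\{p,2p,3p,\dots\},\qquad T_2=\{ep^j\mid\text{computation $e$ halts within $j$ steps}\}.$$

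\medskip\noindent\emph{An algebra which recognizes $T_1$ and $T_2$.}
Membership of $n$ in $T_i$ is decidable in space $O(n)$. So, for a large enough tape alphabet $\Gamma$ containing letters $u$ and $r$, it is decided by a deterministic machine that starts in a state $s_i$ at the left end of the word $u^nr$ and never leaves this word. Let $\Sigma$ be the disjoint union of the two sets of states.

We place the head between cells, and let each state look at one fixed side. A move then rewrites a word $\sigma a$ or $a\sigma$, with $\sigma\in\Sigma$ and $a\in\Gamma$, into another word of this kind. To reject, the machine rewrites such a word into $0$. To accept, it stops.

Let $C$ be the quotient of $k\langle\Gamma\sqcup\Sigma\rangle$ by the moves, regarded as quadratic relations. It is graded by length and by the number of state letters. The part without state letters is $k\langle\Gamma\rangle$. For $n\ge1$,
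\begin{equation}\label{test}
s_iu^nr\ne0\text{ in }C\iff n\in T_i .
\end{equation}
Indeed, a rejected word is zero. If the word is accepted, consider the functional equal to $1$ on words whose computation has the same final word, and to $0$ on all others. By determinism, it kills the relations.

\medskip\noindent\emph{The dg algebra.}
Let $W$ have basis $\Gamma\sqcup\Sigma\sqcup\{y_1,\dots,y_p,z,z'\}$. Let $P_1,\dots,P_N\in W^{\otimes2}$ be the relations of $C$, followed by
\begin{gather*}
uy_i-y_iu\quad(1\le i\le p),\qquad y_1y_i-uy_{i+1}\quad(1\le i<p),\\
y_1r-uz,\qquad y_pr-uz',\qquad s_1(z-z'),\qquad s_2z .
\end{gather*}
Let $A=k\langle W\rangle/(P_1,\dots,P_N)$. Hats will denote completion by length. Put $P'_\nu=P_\nu$ for $\nu<N$, and
$$P'_N=s_2z-\sum_{n=ep^j\in T_2}\out(e)\,s_2u^nr .$$
The coefficients of this series are computable.

Let $Y$ have a basis $\xi_1,\dots,\xi_N$ in degree $-1$. Equip $k\lA W\oplus Y\rA$ with the differential $\xi_\nu\mapsto P_\nu$ or with the differential $\xi_\nu\mapsto P'_\nu$. Let $\cB$ and $\cB'$ be the respective continuous dual dg coalgebras. Then $\cB=\Barc(\cH)$ for the algebra $\cH=k\oplus W^*\oplus Y^*$, placed in degrees $0,1,2$, with product dual to the $P_\nu$. Put $R=\Cobar(\cB)$ and $\cO=\Cobar(\cB')$. Both are computable.

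\medskip\noindent\emph{The algebra $\cO$ is formal.}
Let $f=\sum_{n\ge1}f_nu^n$, where $f_{ep^j}=\out(e)$ if this is defined and $f_{ep^j}=0$ otherwise. Put $y_0=u$. Let $\tau$ be the continuous automorphism of $k\lA W\rA$ which fixes $\Gamma\sqcup\Sigma$ and satisfies
$$\tau(y_i)=\sum_{j=0}^i\binom ijf^{i-j}y_j,\qquad\tau(z)=z+fr,\qquad\tau(z')=z'+f^pr .$$
Each $\tau(P'_\nu)$ vanishes in $\widehat A$. For the first two families of new relations, use that $f$ commutes with the $y_j$ in $\widehat A$, together with Pascal's rule. For the next two relations, use $\tau(y_1)=y_1+fu$ and $\tau(y_p)=y_p+f^pu$. For the last two, use \eqref{test}, the equality $f_{pn}=f_n$, and the definition of $P'_N$.

So $\tau(P'_\nu)-P_\nu$ is a series of elements of length $\ge3$ in the ideal $(P_1,\dots,P_N)$. Hence $\tau$ extends, by $\xi_\nu\mapsto\xi_\nu+(\text{terms of length}\ge2)$, to an isomorphism between the two complete dg algebras. Therefore $\cB\cong\cB'$ and $\cO\cong R$. So $\cO$ is formal, with cohomology $\cH$.

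\medskip\noindent\emph{No quasi-isomorphism is computable.}
Suppose that $\varphi:R\to\cO$ is a computable quasi-isomorphism. After composing with the automorphism of $R$ induced by an automorphism of $\cH$, we may assume that $\varphi$ is the identity on $W^*$, the space of degree $1$ cocycles.

The spaces $R^1$ and $\cO^1$ both consist of nonempty bar words in $W^*$. The graded dual of $A_+$ is the kernel of the bar differential in $R^1$. On this subspace, the equation $\pa\varphi=\varphi d$ says that $\varphi$ preserves reduced coproducts and lands in the kernel of the differential of $\cB'$. Dualizing, we get a computable continuous algebra map
$$\Phi:k\lA W\rA\to\widehat A$$
which kills all $P'_\nu$ and is the identity on linear terms.

Compose $\Phi$ with the retraction $\widehat A\to\widehat C$ that kills the $y_i$, $z$ and $z'$. The composite induces an endomorphism $\theta$ of $\widehat C$ which is the identity on linear terms. So $\theta$ is invertible, and $\theta^{-1}$ is computable length by length. Composing with $\theta^{-1}$, we obtain a computable map $\psi:k\lA W\rA\to\widehat C$. It fixes $\Gamma\sqcup\Sigma$ and kills all $P'_\nu$, and $\psi(y_1)$ has no terms of length $\le1$.

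Work modulo state letters, that is, in $k\lA\Gamma\rA$. There $\psi(y_1)$ commutes with $u$, so it equals $uh$ for some $h=\sum_{n\ge1}h_nu^n$. Cancelling $u$ in the relations, we get $\psi(y_i)=uh^i$, $\psi(z)=hr$ and $\psi(z')=h^pr$.

Now take the part of the last two relations with exactly one state letter. By \eqref{test}, it gives $h_{pn}=h_n$ for all $n$, and $h_{ep^j}=\out(e)$ for $ep^j\in T_2$. Thus $e\mapsto h_e$ is a total computable function extending $\out$, a contradiction. \qed

\end{document}
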